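\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\refb}[1]{(\ref{#1})}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}:}

\begin{document}

\centerline{\large\bf Existence of String Lattices}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\medskip

Periodic string networks describe BPS states of type II string theory on a torus. We ask which charges such a string lattice can carry. Every charge matrix of rank at most three occurs, but unimodular charges of higher rank do not occur at generic moduli. We prove that this obstruction disappears for large charges. In every rank, an exactly BPS lattice exists once the smallest non-zero central charge exceeds a bound set by the lattices of windings and string charges involved. No divisibility condition is needed. Equivalently, every sufficiently positive curve class on a tropical abelian variety is effective, a statement which is false for complex abelian varieties.

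\vfill\eject

Three type IIB strings can end on a common point if their charges add up to zero \cite{JUNC}. Sen \cite{SEN} showed that a planar network of such junctions keeps a quarter of the supersymmetry, and that a periodic hexagonal network gives a BPS state of the theory on $T^2$. In lower dimensions there are more kinds of strings, and supersymmetric networks need not be planar \cite{BKM,LY}. Kumar \cite{KUMAR} used such networks to build lattices on $T^3$ and $T^5$.

These papers start with a network and compute its charge and mass. We study the inverse problem: given a torus and a winding charge, is there a supersymmetric lattice which carries that charge? The charge is a matrix, and the answer depends on its rank $r$. On a generic torus the unit cell needs at least $r(r+1)/2$ links, so the examples written down in \cite{KUMAR} fit only special tori.

More is known in tropical geometry, where a supersymmetric lattice is an effective tropical curve on a tropical abelian variety \cite{MZ,RAY}. For $r\le3$ such a curve always exists \cite{BMV,HR}. For $r\ge4$ the minimal charges are not carried by any curve at generic moduli, as follows from Ji's tropical Matsusaka criterion \cite{JI}. The general constructions known to us in this range, intersections of theta divisors \cite{GS} and Prym curves \cite{RZ}, impose divisibility conditions on the charge. On complex abelian varieties such conditions cannot be avoided, however large the class is \cite{EGFS,ES}.

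We shall prove that string lattices obey no such condition. In every rank, all sufficiently large charges are carried by exactly BPS lattices. The precise hypothesis is eq.\refb{main}. The first three parts below set up the problem and give short derivations of the known facts just quoted. The new result and its proof come after them. As in \cite{SEN}, the strings are treated as classical test objects in flat space.

\head{String Network}
Type IIB theory compactified on a torus to $D=10,9,8,7$ dimensions has $\nu=2,2,3,5$ basic strings. They are the fundamental string, the D-string and the D3-branes wrapped on two-cycles. Multiplying the integer charges by the vielbein of the scalar moduli gives a lattice $\Lambda_0\subset\R^\nu$, and a string of charge $q\in\Lambda_0$ has tension $|q|$.

A network consists of straight oriented links $e$, with end-to-end vectors $v_e$ and non-zero charges $q_e$ which are conserved at each junction. We allow coincident strings and several components. We also allow junctions of any valence, which may be viewed as three string junctions joined by links of zero length.

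A string lattice is a finite network on a spatial torus $\R^d/L_0$. Its mass and charge are
\be\label{MQ}
M=\sum_e|v_e|\,|q_e|,\qquad Q=\sum_e v_e\otimes q_e\ \in\ L_0\otimes\Lambda_0 ,
\ee
where $v\otimes q$ is the matrix $vq^T$. Any charge has a Smith normal form
\be\label{smith}
Q=\sum_{a=1}^r d_a\,\lambda_a\otimes q_a,\qquad \Delta\equiv d_1\cdots d_r ,
\ee
in which the $d_a$ are positive integers and the $\lambda_a$, $q_a$ are parts of bases of $L_0$, $\Lambda_0$. We write $L$ and $\Lambda$ for the lattices generated by the $\lambda_a$ and by the $q_a$. The non-zero singular values $Z_1\ge\cdots\ge Z_r$ of $Q$ are its central charges.

\head{Supersymmetry}
A string along the unit vector $n$, with charge along the unit vector $u$, preserves the spinors which satisfy \cite{SEN,BKM}
\be\label{susy}
\alpha(n)\,\eps=\beta(u)\,\eps .
\ee
Here $\alpha(n)=n^i\Gamma_0\Gamma_i$ and $\beta(u)=u^I\beta_I$. The $\beta_I$ are $\sigma_3$, $\sigma_1$ and $i\sigma_2\Gamma_{ab}$, where $a<b$ are internal directions and the Pauli matrices act on the doublet $(\eps_L,\eps_R)$. The $\alpha$'s and $\beta$'s generate two mutually commuting Clifford algebras, and are real symmetric matrices on the 32 supersymmetry parameters.

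Suppose that one spinor $\eps\ne0$ satisfies \refb{susy} for all links. The inner product of the equations for two links gives $n_e\cdot n_{e'}=u_e\cdot u_{e'}$. Hence there is a linear isometry $O$, defined on the span of the charges, such that
\be\label{rule}
v_e=t_e\,Oq_e,\qquad t_e>0 .
\ee
For a lattice, $Q=O\sum_e t_e\,q_e\otimes q_e$ is then the polar decomposition of $Q$. Thus the charges span an $r$ dimensional space, and $Q$ determines both this space and $O$.

Conversely, if \refb{rule} holds, all the equations \refb{susy} reduce to $\alpha(Ou_a)\beta(u_a)\eps=\eps$ for an orthonormal basis $u_1,\dots,u_r$. These $r$ involutions commute. Every non-empty product of them is traceless: an even product anticommutes with one of its $\alpha$'s, and an odd one with $\alpha(n)$ for $n$ transverse to the network. So exactly $32/2^r$ supercharges survive.

For any lattice of charge $Q$, with $O$ taken from the polar decomposition and extended by zero, we have
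\be\label{bps}
M\ \ge\ \sum_e v_e\cdot Oq_e=Z_1+\cdots+Z_r ,
\ee
with equality exactly when \refb{rule} holds. For $r=d=\nu=2$ the square of the right hand side is ${\rm tr}\,Q^TQ+2|\det Q|$, the mass formula of \cite{SEN}.

\head{String Lattice}
Each component of a BPS lattice can be translated into the subtorus $V/L$, where $V\cong\R^r$ is the span of $L$. Using $O$ to regard $\Lambda$ as a lattice in $V$, we arrive at the following problem. Given two lattices $L,\Lambda\subset V$ and a symmetric positive definite $Q\in L\otimes\Lambda$, find a network on $V/L$ with
\be\label{problem}
q_e\in\Lambda,\qquad v_e=t_eq_e,\qquad t_e>0,\qquad \sum_e t_e\,q_e\otimes q_e=Q .
\ee
The theories above have $r\le5$, but we shall allow any $r$.

The problem is unchanged if one linear map is applied to both positions and charges, or if the two are rescaled separately. Applying $Q^{-1/2}$ we reach the {\it canonical frame}, in which $Q=1$. By \refb{smith}, the dual lattice $\Lambda^*$ is then a sublattice of index $\Delta$ in $L$.

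Call the moduli generic if the $r(r+1)/2$ components of the symmetric tensor $Q$ in a basis of $\Lambda$ are linearly independent over the rationals. For fixed integer charges this holds for almost all tori, since $Q^TQ$ depends linearly on the torus metric and takes all positive definite values. By \refb{problem}, at least $r(r+1)/2$ links are then needed.

{\it For $r\le3$ a solution always exists.} In the canonical frame, choose an obtuse superbase of $\Lambda^*$, which exists for every lattice of rank at most three \cite{CS}. This is a basis $m_1,\dots,m_r$, together with $m_0=-m_1-\cdots-m_r$, such that $p_{ij}=-m_i\cdot m_j\ge0$ for $i\ne j$. Let $w_1,\dots,w_r\in\Lambda$ be the dual basis and put $w_0=0$. Divide a sphere into $r+1$ mutually adjacent faces by a circle, a theta graph or a tetrahedron. Give the edge with face $i$ on its left and face $j$ on its right the charge $w_i-w_j$ and the parameter $t=p_{ij}$. Charge is conserved, and the displacement around face $i$ is
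\be
\sum_{j\ne i}p_{ij}(w_i-w_j)=m_i\in L ,
\ee
as one checks by taking inner products with $m_1,\dots,m_r$. Thus the network closes on the torus, and its charge is $\sum_i m_i\otimes w_i=1$. The case $r=2$ is Sen's hexagonal lattice.

{\it For $r\ge4$ and $\Delta=1$ there is no solution at generic moduli.} Suppose there is one, and work in the canonical frame. For real cycles $c=(c_e)$ of its graph, and for $x\in V$, define
\be
\langle c,c'\rangle=\sum_e t_ec_ec'_e,\qquad \omega(c)=\sum_e c_ev_e,\qquad j(x)_e=x\cdot q_e .
\ee
Then $j(x)$ is a cycle, $\langle j(x),c\rangle=x\cdot\omega(c)$ and $\omega(j(x))=x$. Let $c$ be a simple loop with $\omega(c)\ne0$. Since $\omega(c)\in L=\Lambda^*$, the non-zero cycle $a=j(\omega(c))$ is integral, and
\be
0=\langle a,c-a\rangle=\sum_e t_e\,a_e(c_e-a_e).
\ee
No term is positive, because $|c_e|\le1$. So each $a_e$ is $0$ or $c_e$, which forces $c=a\in j(V)$.

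Now pick a generic $x$ and orient the links so that $x\cdot q_e>0$. Every directed simple loop has $x\cdot\omega(c)>0$, and so lies in $j(V)$. These loops span all cycles, since adding a large multiple of $j(x)$ turns any cycle into a positive flow. The graph therefore has exactly $r$ independent loops. After removing two-valent vertices it has at most $3r-3$ links, and $3r-3<r(r+1)/2$ for $r\ge4$.

\head{Large Charges}
Let $\mu(L)$ denote the covering radius of $L$, the largest distance from a point of $V$ to $L$. Our main result is the following.

{\it For every $r$ there is a constant $c_r>0$, depending on nothing else, such that \refb{problem} has a solution whenever}
\be\label{main}
\mu(L)\,\mu(\Lambda)\le c_r\qquad\hbox{\it in the canonical frame.}
\ee
The map $Q^{-1/2}$ multiplies lengths by at most $Z_r^{-1/2}$. So, in terms of physical lengths and tensions, it is enough that
\be\label{phys}
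Z_r\ \ge\ \mu(L)\,\mu(\Lambda)/c_r .
\ee

The idea of the proof is to put most of the charge on a few closed cables, each made of $K$ strings, which cross at one point. Bending the cables so that they close up violates charge conservation at a few points. This can be repaired with only $O(\log K)$ links, provided that we may subtract links as well as add them. We then create the links to be subtracted by opening up the crossing, which uses only $O(\log K)$ of the $K$ strands.

Throughout the proof, the constants in $O(\cdot)$ depend only on $r$. The number $K$ is a large power of two, to be fixed in terms of $r$, and $c_r=1/(2rK^3)$. After rescaling positions and charges we may assume that
\be\label{scale}
Q=K\cdot1,\qquad \mu(\Lambda)=\frac1{2r},\qquad \mu(L)\le K^{-2}.
\ee

We first need a bounded set of string charges with which to build $Q$. Choose $w_1,\dots,w_r\in\Lambda$ within $1/(2r)$ of the vectors of a fixed orthonormal frame. They form a basis of $V$ whose dual basis $w_k^*$ is $O(1)$. Choose $x_k\in L$ nearest to $Kw_k^*$. The remainder $Q-\sum_k x_k\otimes w_k$ is then $O(1)$.

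Expand this remainder as $\sum n_{ij}\,l_i\otimes b_j$ in reduced bases of $L$ and $\Lambda$. In a reduced basis the product of the lengths is at most a constant times the covolume. Hence $l_i$, $b_j$ and $|n_{ij}||l_i||b_j|$ are all $O(1)$. Put $a_i=\lceil1/|l_i|\rceil$ and write $n_{ij}=a_in'+n''$ with $0\le n''<a_i$. Then
\be
n_{ij}\,l_i\otimes b_j=(a_il_i)\otimes(n'b_j)+(n''l_i)\otimes b_j ,
\ee
and all four vectors on the right are $O(1)$. With $n=r+2r^2$ we have therefore written
\be
Q=\sum_{i=1}^n x_i\otimes w_i,\qquad x_i\in L,\quad w_i\in\Lambda,
\ee
where every $w_i$ is $O(1)$, and $x_i=O(1)$ for $i>r$.

It is convenient to treat the $w_i$ as independent. Let $f_1,\dots,f_n$ be the standard basis of $\Z^n$, whose elements we call formal charges. Define linear maps $\pi:\R^n\to V$ and $\iota:V\to\R^n$ by $\pi f_i=w_i$ for all $i$, and $\iota w_k=f_k$ for $k\le r$. We abbreviate $\pi g$ to $\bar g$. Let $P$ be the orthogonal projector on $\ker\pi$, and set
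\be
\widehat Q=\sum_{i=1}^n x_i\otimes f_i,\qquad S=\iota\iota^T+P .
\ee
Since $\pi S=\iota^T=\sum_k w_k^*\otimes f_k$, we have
\be\label{W}
W\equiv\widehat Q-K\pi S=O(1),\qquad W\pi^T=Q-K\cdot1=0 .
\ee

The matrix $S$ is positive definite and depends continuously on the $w_i$. So it lies in a compact set of positive definite matrices which depends only on $r$. We use a decomposition of the kind introduced in \cite{MW}. Since rational directions are dense, each positive definite matrix is interior to a cone spanned by finitely many $g\otimes g$ with $0\ne g\in\Z^n$. Finitely many such interiors cover the compact set. Let $G$ consist of all the vectors used, together with all $f_i$ and $f_i+f_j$. The compact set is at a positive distance from the boundary of the cone defined by $G$. Therefore
\be\label{S}
S=\sum_{g\in G}t_g\,g\otimes g,\qquad 3\rho\le t_g=O(1),
\ee
where the finite set $G$ and the number $\rho>0$ depend only on $r$.

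For each $g\in G$ choose a period
\be
\lambda_g=t_g\bar g+\delta_g\in L,\qquad |\delta_g|\le K^{-2},
\ee
and define $z_i\in L$ by $\widehat Q=\sum_g\lambda_g\otimes Kg+\sum_i z_i\otimes f_i$. By \refb{W} and \refb{S},
\be\label{W2}
W=\sum_g K\delta_g\otimes g+\sum_i z_i\otimes f_i ,
\ee
so the $z_i$ are $O(1)$.

\head{Cables}
We work in the covering space $V$. The symbol $[x]g$ denotes a source of formal charge $g$ at the point $x$, and is linear in $g$. We multiply symbols by $[x][y]=[x+y]$, with $[0]=1$. From now on, a link of formal charge $g$ and parameter $t\ge0$ runs from some point $x$ to $x+t\bar g$. Its boundary is $[x]([t\bar g]-1)g$.

Let $J$ be the group generated by all sources $([\lambda]-1)([x]-[y])g$ with $\lambda\in L$. Translating a link by a period changes its boundary by an element of $J$. It is enough to find finitely many links whose total boundary equals
\be\label{B}
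{\cal B}=\sum_{g\in G}([\lambda_g]-1)Kg+\sum_i([z_i]-1)f_i
\ee
modulo $J$. To see this, replace each formal charge $g$ by $\bar g$, drop the links of zero length, and project to $V/L$. Charge is conserved, because ${\cal B}$ and $J$ project to zero. The map $[x]g\mapsto x\otimes\bar g$ annihilates $J$, sends ${\cal B}$ to $Q$, and sends the boundary of a link to $t\,\bar g\otimes\bar g$. Thus \refb{problem} holds.

For each $g\in G$ we build a cable from $0$ to $\lambda_g$. Write $\delta_g=\sum_{k\le r}\delta^kw_k$, and let $\eta_k=\pm1$ be the sign of $\delta^k$. The cable starts with a link of charge $Kg$ from $0$ to $y_0=\rho\bar g$. For $k=1,\dots,r$ it continues with a link of charge $Kg+\eta_kf_k$ and parameter $|\delta^k|$, which ends at
\be
y_k=y_{k-1}+K|\delta^k|\,\bar g+\delta^kw_k .
\ee
The remaining displacement is $\lambda_g-y_r=(t_g-\rho-K\sum_k|\delta^k|)\,\bar g$. For large $K$ the coefficient is at least $\rho$, so we can finish with another link of charge $Kg$. The boundary of the cable is
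\be\label{Phi}
([\lambda_g]-1)Kg+\Phi_g,\qquad \Phi_g=\sum_{k=1}^r\eta_k\big([y_k]-[y_{k-1}]\big)f_k .
\ee
Although the cable has $K$ strands, the unwanted sources $\Phi_g$ have unit charge.

\head{Joining the Sources}
Write $F\approx F'$ if $F-F'$ is a sum, with signs, of the boundaries of $O(\log K)$ links, each of which has parameter $O(1)$ and charge $g$ or $g+h$ with $g,h\in G$. Such a relation may be multiplied by any $[x]$, and $O(1)$ of them may be added. A relation in which no charge is displayed is meant to hold when both sides act on any $f_i$. We claim that
\be\label{claim}
\sum_i([z_i]-1)f_i-\sum_g\Phi_g\ \approx\ 0\pmod J .
\ee
The proof uses a logarithm of $[x]$. Similar logarithms and divisibility arguments occur in McMullen's polytope algebra \cite{MCM} and in work on zero-cycles of abelian varieties and tropical tori \cite{BLOCH,SS}. Here we must also count the links that are used.

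Put $u_g(t)=[t\bar g]-1$. Below, $g,h\in G$, and $s,t$ are real and $O(1)$. Eqs.\refb{r1}--\refb{r4} use only $O(1)$ links. A single link gives $u_g(t)g\approx0$, which says that a source can slide along its own charge. A link of charge $g+h$ gives $([t\bar g][t\bar h]-1)(g+h)\approx0$. Sliding the two charges separately, we obtain
\be\label{r1}
u_g(t)\,h\approx-u_h(t)\,g .
\ee
Take $h=f_i$ and multiply by $u_g(s)$. The right hand side slides to zero, so
\be\label{r2}
u_g(s)u_g(t)\approx0,\qquad\hbox{and hence}\qquad u_g(s+t)\approx u_g(s)+u_g(t).
\ee

Write $u_k$ for $u_{f_k}$. For $x=\sum_{k\le r}x^kw_k$ define $\ell(x)=\sum_k u_k(x^k)$. By \refb{r2}, $\ell(x+y)\approx\ell(x)+\ell(y)$ for $x,y=O(1)$. We also have
\be\label{r3}
\ell(t\bar g)\approx u_g(t).
\ee
Indeed, let $x=t\bar g$, and let $E_j$ be the $j$th elementary symmetric function of the $u_k(x^k)$. Applying \refb{r2} to the identity $1+u_g(mt)=\prod_k(1+u_k(mx^k))$ gives
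\[
m\big(\ell(x)-u_g(t)\big)+\sum_{j=2}^r m^jE_j\approx0,\qquad m=1,\dots,r .
\]
By Cramer's rule, $N(\ell(t\bar g)-u_g(t))\approx0$, where $N=\det(m^j)$ is a non-zero integer depending only on $r$. Replacing $t$ by $t/N$ and using additivity proves \refb{r3}. This step is why no divisibility condition arises: we divide a length instead of a charge.

For a fixed rational number $b=p/p'$, additivity also gives
\be\label{r4}
u_k(bs)u_l(t)\approx pp'\,u_k(s/p')u_l(t/p')\approx u_k(s)u_l(bt).
\ee
Using the case $b=2$ repeatedly, $\log_2K$ times, we can move a factor $Kb$ in the same way, provided that $Ks$ and $Kt$ are $O(1)$. This is the only step which needs more than $O(1)$ links.

Now let $\kappa$ be $1$ or $K$, and let $\delta=\lambda-t\bar g$ with $\lambda\in L$ and $\kappa\delta=O(1)$. For a non-empty set $A\subset\{1,\dots,r\}$ with largest element $k$, define
\be
U_A(a)=u_k(a\delta^k)\prod_{l\in A,\ l<k}u_l(\delta^l).
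\ee
Then $[\delta]-1=\sum_AU_A(1)$. By \refb{r2} and \refb{r4}, $U_A(a)$ is additive in $a$, and
\[
U_{A'}(1)\,U_A(\kappa b)\approx
\begin{cases}U_{A\cup A'}(\kappa b)&\hbox{if $A$ and $A'$ are disjoint,}\\ 0&\hbox{otherwise.}\end{cases}
\]
Let $B_1=-\frac12$, $B_2=\frac16,\dots$ be the Bernoulli numbers, which obey $\sum_{j=1}^{m-1}\binom mjB_j=-1$ for $m\ge2$. With $X=\sum_AU_A(\kappa B_{|A|})$ we find
\be
([\delta]-1)X\approx-\sum_{|A|\ge2}U_A(\kappa)=\ell(\kappa\delta)-\sum_AU_A(\kappa).
\ee
Let both sides act on $g$. Sliding along $\bar g$ turns the left hand side into $([\lambda]-1)Xg$. This lies in $J$, because the coefficients of $X$ add up to zero. Hence
\be\label{key}
\sum_AU_A(\kappa)\,g\approx\ell(\kappa\delta)\,g\pmod J .
\ee

Taking $\kappa=1$, $t=0$ and $\delta=z_i$ gives $([z_i]-1)f_i\approx\ell(z_i)f_i$ modulo $J$. Next consider the $k$th term of $\Phi_g$ in \refb{Phi}. Slide along $w_k$, use \refb{r2} and \refb{r1}, and then slide along $\bar g$:
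\begin{align}
\eta_k\big([y_k]-[y_{k-1}]\big)f_k&\approx[y_{k-1}]\,u_g(K\delta^k)f_k\approx-[y_{k-1}]\,u_k(K\delta^k)\,g\nonumber\\
&\approx-u_k(K\delta^k)\prod_{l<k}\big(1+u_l(\delta^l)\big)\,g .
\end{align}
The sum over $k$ is $-\sum_AU_A(K)g$, with $\delta=\delta_g$. By \refb{key}, the left hand side of \refb{claim} is therefore equivalent modulo $J$ to
\be\label{lin}
\sum_i\ell(z_i)f_i+\sum_g\ell(K\delta_g)\,g .
\ee

Since $\ell$ is additive, \refb{lin} depends, up to $\approx$, only on the tensor $W$ of \refb{W2}. The matrix $S'=\iota W+W^T\iota^T$ is symmetric and $O(1)$, and $\pi S'=W$ by \refb{W}. As $G$ contains all $f_i$ and $f_i+f_j$, we can write $S'=\sum_{h\in G}s_h\,h\otimes h$ with real $s_h=O(1)$. Then $W=\sum_h s_h\bar h\otimes h$, and by \refb{r3} the expression \refb{lin} is equivalent to
\be
\sum_h\ell(s_h\bar h)\,h\approx\sum_hu_h(s_h)\,h\approx0 .
\ee
This proves \refb{claim}. In other words, there are two collections $C_+$ and $C_-$ of $O(\log K)$ links, with parameters $O(1)$ and charges $g$ or $g+h$, such that
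\be\label{signed}
\partial(\hbox{cables})+\partial C_+-\partial C_-={\cal B}\pmod J .
\ee

\head{Opening the Crossing}
It remains to cancel $C_-$. By a {\it star} of weight $m$ and radius $a$ at $x$ we mean $m$ copies, for each $g\in G$, of the link of charge $g$ from $x-a\bar g$ to $x+a\bar g$. After the last link of each cable has been translated by $-\lambda_g$, the cables contain a star of weight $K$ and radius $\rho$ at the origin.

We use a standard fact from plane tropical geometry \cite{MIK}. The corner locus of a convex piecewise linear function with integer slopes on $\R^2$ is a network with $v_e=t_eq_e$, $t_e>0$. The charge of a link is the jump in the gradient, rotated by $90^\circ$. Apply this to
\be
\psi(\xi)=\max\Big(2|\xi_1|+2|\xi_2|,\ \frac a2,\ \frac a2+\varphi(\xi)\Big),
\ee
where $\varphi$ is either $\xi_2-s$ with $|s|\le a/8$, or $\xi_1-\xi_2$. For $|\xi_1|+|\xi_2|>5a/8$ the first entry is the largest, so there the network consists of four strings along each axis. For $|\xi_1|+|\xi_2|\le a/4$ the first entry can be dropped, so there the network contains the line $\varphi=0$.

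Cut this network off at $|\xi_1|+|\xi_2|=a$. Map positions by $\xi\mapsto x+\xi_1\bar g+\xi_2\bar h$, and charges by $(m_1,m_2)\mapsto m_1g+m_2h$. These maps need not be injective. We conclude that four $g$ links and four $h$ links of a star can be replaced by a collection of links with the same boundary, which contains whichever we choose of
\begin{enumerate}
\item[(a)] the link of charge $g$ with end points $x+s\bar h\pm\frac a8\bar g$,
\item[(b)] the link of charge $g+h$ with end points $x\pm\frac a8(\bar g+\bar h)$.
\end{enumerate}

Use (a) with $h=f_k$, $m$ times for each $g\in G$. From a star of weight $8|G|m$ and radius $a$ at $x$, this produces a star of weight $m$ and radius $a/8$ at $x+sw_k$, along with other links. Do this for $k=1,\dots,r$ in turn, and then use (a) or (b) once more. Thus a star of radius $\rho$ at the origin, with weight
\be
m_*=8\,(8|G|)^r ,
\ee
can be replaced, without changing its boundary, by a collection containing any one prescribed link of the following kind. Its charge is $g$ or $g+h$, its parameter is at most $\rho/8^{r+1}$, and its starting point has coordinates $|x^k|\le\rho/8^r$.

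Cut the links of $C_-$ into pieces with parameter at most $\rho/8^{r+1}$. There are $N_-=O(\log K)$ pieces. Translate each by a period so that it starts within $K^{-2}$ of the origin. Now fix $K$ so large that all the pieces are of the kind just described, that the cables above exist, and that
\be
m_*N_-\le K .
\ee
All these requirements depend only on $r$. Split $N_-$ stars of weight $m_*$ off the star of weight $K$. Use each to create one piece of $C_-$, and delete that piece. Finally add $C_+$. What remains is a finite collection of links, none of them subtracted, whose boundary is ${\cal B}$ modulo $J$ by \refb{signed}. This proves that \refb{main} guarantees a BPS lattice.

\head{Consequences}
First fix the moduli and take $d=\nu$, as for the seven dimensional theory on $T^5$. Charges of full rank have $L=L_0$ and $\Lambda=\Lambda_0$, so the right hand side of \refb{phys} is a constant. A charge which is not covered has, as an integer matrix, one row within a bounded distance of a hyperplane containing the others. Among charges with entries of size at most $N$ this is a fraction $O(1/N)$. Hence {\it at every point of the moduli space, almost all charges are carried by BPS lattices}, including almost all primitive ones.

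Next fix the integer charge, and let the moduli vary. Up to scale, the pair $\Lambda^*\subset L$ in the canonical frame is a point of a finite cover of $SL(r,\R)/SL(r,\Z)$, to which we give the invariant probability measure. A lattice with covering radius above $T$ has a non-zero dual vector shorter than $r/(2T)$ \cite{BAN}. For a random lattice of unit covolume this has probability $O(T^{-r})$, since the mean number of non-zero lattice vectors in a ball equals its volume \cite{SIEGEL}. The covolumes of $L$ and $\Lambda$ have product $1/\Delta$. So \refb{main} can fail only if one of them, rescaled to unit covolume, has covering radius above $T=(c_r\Delta^{1/r})^{1/2}$. Hence {\it the fraction of the moduli space on which a charge has no BPS lattice is $O(\Delta^{-1/2})$}. For $r\ge4$ and $\Delta=1$ we saw that this fraction is one.

Large $\Delta$ alone does not give existence at all moduli. Take the direct sum of a generic rank four charge with $\Delta=1$ and a large rank one charge. A solution of \refb{problem} for the sum would project to a solution for the first summand, and there is none.

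Finally, replacing $Q$ by $NQ$ divides the left hand side of \refb{main} by $N$. So {\it all sufficiently large multiples of any charge are carried by BPS lattices}. For $\Delta=1$ this says that all large multiples of the minimal curve class, odd as well as even, are effective on any principally polarized tropical abelian variety. On a very general principally polarized complex abelian variety of dimension $r\ge4$, an effective multiple must be even \cite{EGFS}, and divisible by every prime $p\le r/2$ \cite{ES}. There is no conflict with the combinatorial obstruction used in those papers. It concerns a single graph whose edge lengths are non-negative linear functions on a whole cone of moduli, whereas our graph is chosen after the moduli.

Several questions remain open. Our constant $c_r$ is very small, and we have not decided which charges with $r\ge4$ and $\Delta>1$ occur when \refb{main} fails. For $r=4,5$ the lattice has at most two transverse dimensions, so its long range fields, which we have neglected, deserve a separate study. We have also not counted states. In higher rank, the comparison of degeneracies proposed in \cite{SEN} must take into account that unimodular charges generically have no classical BPS lattice, while every charge obeying \refb{main} has one.

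\begin{thebibliography}{99}
\small
\bibitem{JUNC} J.~H.~Schwarz, hep-th/9607201; O.~Aharony, J.~Sonnenschein and S.~Yankielowicz, hep-th/9603009; K.~Dasgupta and S.~Mukhi, hep-th/9711094.
\bibitem{SEN} A.~Sen, {\it String network}, hep-th/9711130.
\bibitem{BKM} S.~Bhattacharyya, A.~Kumar and S.~Mukhopadhyay, {\it String network and U-duality}, hep-th/9801141.
\bibitem{LY} K.~Lee and H.-U.~Yee, {\it BPS string webs in the 6-dim (2,0) theories}, hep-th/0606150.
\bibitem{KUMAR} A.~Kumar, {\it Non-planar string networks on tori}, hep-th/0002150.
\bibitem{MZ} G.~Mikhalkin and I.~Zharkov, {\it Tropical curves, their Jacobians and theta functions}, math/0612267.
\bibitem{RAY} K.~Ray, {\it String networks as tropical curves}, arXiv:0804.1870.
\bibitem{BMV} S.~Brannetti, M.~Melo and F.~Viviani, {\it On the tropical Torelli map}, arXiv:0907.3324.
\bibitem{HR} L.~H.~Halle and S.~Rose, {\it Tropical count of curves on abelian varieties}, arXiv:1606.03707.
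\bibitem{JI} Z.~Ji, {\it Tropical Matsusaka and Matsusaka--Ran criteria}, arXiv:2608.30148.
\bibitem{GS} S.~Ghosh and F.~Shokrieh, {\it Tropical Poincar\'e bundle, Fourier--Mukai transform, and a generalized Poincar\'e formula}, arXiv:2503.12835.
\bibitem{RZ} F.~R\"ohrle and D.~Zakharov, {\it The tropical $n$-gonal construction}, arXiv:2210.02267.
\bibitem{EGFS} P.~Engel, O.~de Gaay Fortman and S.~Schreieder, {\it Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.
\bibitem{ES} P.~Engel and S.~Schreieder, {\it On the degree of subvarieties on abelian varieties}, arXiv:2606.31894.
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, Proc. Roy. Soc. London A436 (1992) 55.
\bibitem{MW} T.~S.~Motzkin and W.~Wasow, J. Math. and Phys. 31 (1952) 253.
\bibitem{MCM} P.~McMullen, {\it The polytope algebra}, Adv. Math. 78 (1989) 76.
\bibitem{BLOCH} S.~Bloch, Invent. Math. 37 (1976) 215.
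\bibitem{SS} N.~Sheridan and I.~Smith, {\it Lagrangian cobordism and tropical curves}, arXiv:1805.07924.
\bibitem{MIK} G.~Mikhalkin, {\it Enumerative tropical algebraic geometry in $\R^2$}, math/0312530.
\bibitem{BAN} W.~Banaszczyk, Math. Ann. 296 (1993) 625.
\bibitem{SIEGEL} C.~L.~Siegel, Ann. Math. 46 (1945) 340.
\end{thebibliography}

\end{document}
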